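\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Hypothesis}[Proposition]{Hypothesis}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem*{MainCorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Proposition]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\Si}{\mathfrak S}
\newcommand{\BB}{\mathfrak B}
\newcommand{\LL}{\mathfrak L}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bi}{{\boldsymbol i}}
\newcommand{\bj}{{\boldsymbol j}}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
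\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\qdim}{\operatorname{dim}_q}

\begin{document}

\title[Affine cellularity of symmetrizable KLR algebras]{Affine Cellularity of Khovanov-Lauda-Rouquier Algebras of Symmetrizable Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the indecomposable symmetrizable Cartan matrices all of whose Khovanov-Lauda-Rouquier algebras $R_\al$ are affine cellular in the sense of Koenig and Xi. They are exactly the matrices of finite type and of type $A_\ell^{(1)}$. In type $A_\ell^{(1)}$ we give graded affine cellular bases for arbitrary split parameters. In every other affine type $X_N^{(r)}$ the algebra $R_\al$ over $\Z$ fails to be affine cellular as soon as $\al\geq r\de$, even if the grading is forgotten and the anti-involution is changed.
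\end{abstract}

\maketitle

\section{Introduction}\label{SIntro}

Kleshchev and Loubert \cite{KlL} showed that the Khovanov-Lauda-Rouquier (KLR) algebras $R_\al$ of finite type are graded affine cellular, extending the type $A$ result of \cite{KLM}. Our aim is to find the exact range of Cartan types in which every KLR algebra is affine cellular. It turns out that precisely one further family occurs.

Two lines of work go beyond finite type. The homological theory of \cite{Kato,BKM} was extended to symmetric affine types in \cite{McN,KM1}, and Murata \cite{Mu} has constructed stratifications in all symmetrizable types. These results leave noncommutative imaginary strata, and so do not decide affine cellularity. Mathas and Tubbenhauer \cite{MT1,MT2} constructed diagrammatic bases in types $A^{(1)}_\ell$, $C^{(1)}_\ell$, $A^{(2)}_{2\ell}$, $D^{(2)}_{\ell+1}$ for a fixed choice of parameters. In the negative direction, some \emph{cyclotomic} KLR algebras are known not to be cellular, because they are Morita equivalent to zigzag algebras; see \cite{KM2,ET} and \cite{MT3}, where an argument in affine type $D$ is credited to Evseev and Kleshchev. This does not settle the question for $R_\al$, since affine cellularity need not pass to quotients.

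We use the definition of \cite[Definition 2.1]{KoXi}, as in \cite{KlL}. Let $k$ be a noetherian domain and $H$ a $k$-algebra with a $k$-linear anti-involution $\tau$. For a left $H$-module $M$, let $M^\tau$ be $M$ with the right action $mh=\tau(h)m$. A $\tau$-stable ideal $J$ is an \emph{affine cell ideal} if there are a finitely generated commutative $k$-algebra $B$ with an involution $\si$, an $H$-$B$-bimodule $\De=V\otimes_kB$ with $V$ free of finite rank, and an isomorphism of $H$-bimodules
\[
J\cong\De\otimes_B\De^\tau=V\otimes_kB\otimes_kV
\]
under which $\tau$ becomes $v\otimes b\otimes w\mapsto w\otimes\si(b)\otimes v$. One calls $H$ \emph{affine cellular} if, for some $\tau$, there is a decomposition $H=J_1'\oplus\dots\oplus J_n'$ into $\tau$-stable $k$-submodules such that each $J_l:=J'_1\oplus\dots\oplus J_l'$ is an ideal and $J_l/J_{l-1}$ is an affine cell ideal of $H/J_{l-1}$. It is \emph{graded affine cellular} if all these data are homogeneous.

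The algebra $R_\al$ depends on a symmetrizable generalized Cartan matrix $A=(a_{ij})_{i,j\in I}$, an element $\al$ of the positive root lattice $Q_+$, and a family of homogeneous polynomials $Q_{ij}(u,v)$, called the \emph{parameters}; see \S\ref{SSKLR}. Fix a total order on $I$. Let $\Ga_A$ be the graph on $I$ with $g_{ij}:=\gcd(a_{ij},a_{ji})$ edges between $i$ and $j$ whenever $a_{ij}<0$, and put $m_{ij}:=-a_{ij}/g_{ij}$. Over an algebraically closed field, homogeneity gives
\begin{equation}\label{EFactor}
Q_{ij}(u,v)=t_{ij}\prod_{\eps}(u^{m_{ij}}-c_\eps v^{m_{ji}})\qquad(i<j)
\end{equation}
with non-zero scalars $t_{ij},c_\eps$, where $\eps$ runs over the edges joining $i$ and $j$. We call the parameters \emph{generic} if either $\Ga_A$ is a tree or the $c_\eps$ are multiplicatively independent. In particular, in affine types other than $A_\ell^{(1)}$ all parameters are generic.

\begin{MainTheorem}
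Let $A$ be an indecomposable symmetrizable generalized Cartan matrix.
\begin{enumerate}
\item[(i)] Let $A$ be of finite type or of type $A^{(1)}_\ell$, and let $k$ be a noetherian domain. Take any parameters, assuming in type $A_1^{(1)}$ that $Q_{01}$ is a product of two linear forms. Then $R_\al$ is graded affine cellular for every $\al\in Q_+$, with polynomial algebras as the algebras $B$.
\item[(ii)] Let $A$ be of any other type, let $k$ be a field in which all $a_{ij}<0$ are invertible, and take generic parameters. Then there is $\be\in Q_+$ such that $R_\al$ is not affine cellular for any $\al\in\be+Q_+$. This holds for the ungraded algebra and for every anti-involution. In affine type $X_N^{(r)}$ one can take $\be=r\de$, where $\de$ is the minimal positive imaginary root.
\end{enumerate}
\end{MainTheorem}

The finite type case of (i) is the theorem of \cite{KlL}, and we quote it. The parameters used there are the \emph{standard} ones, $Q_{ij}=\pm(u^{-a_{ij}}-v^{-a_{ji}})$ for $a_{ij}<0$. Since affine cellularity over $\Z$ implies affine cellularity over $\Q$, we get:

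\begin{MainCorollary}
For $A$ as above, all complex KLR algebras of type $A$ are affine cellular if and only if $A$ is of finite type or of type $A_\ell^{(1)}$. If $A$ is affine, or if $\Ga_A$ is a tree, the same criterion holds for the algebras over $\Z$ with standard parameters.
\end{MainCorollary}

In type $A_\ell^{(1)}$, bases for the parameters of the cyclic quiver were given in \cite{MT1}. Part (i) treats the whole one-parameter family of algebras. Part (ii) contradicts the assertions in \cite{MT1,MT2} that the infinite dimensional algebras of types $C^{(1)}_\ell$, $A^{(2)}_{2\ell}$, $D^{(2)}_{\ell+1}$ are affine cellular, if those assertions are read in the sense of Koenig and Xi. These papers use their own axioms, phrased in terms of bases. We make no claim about their cyclotomic results or about sandwich cellularity. Example~\ref{ExC2} describes the smallest case, which has four strands.

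One question is not settled here. If $A$ is indefinite, $\Ga_A$ has a cycle and the parameters are not generic, then our obstruction applies only when Hypothesis~\ref{HBad} holds. For instance, we do not know the answer for $a_{12}=a_{21}=-3$ with standard parameters.

The starting point for (ii) is the identity $C=D^tD$ for the Cartan matrix of a cellular algebra \cite{GL}. We prove a version of it at a non-closed point of the spectrum of the center. At a suitable point it embeds a root lattice isometrically into some $\Z^n$. Unitriangularity of decomposition numbers forces this embedding to be primitive, which is impossible in types $D$ and $E$. In the remaining cases the contradiction comes from the Galois group of the point.

Section~\ref{SPrelim} collects the known facts that we need. Section~\ref{SCell} proves part (i). In Section~\ref{SObs} we show that Hypothesis~\ref{HBad}, a condition on a certain graph, rules out affine cellularity. Section~\ref{SVerif} verifies the hypothesis under the assumptions of part (ii).

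\section{Preliminaries}\label{SPrelim}

\subsection{Lie theoretic data}
Let $(I,\cdot)$ be a Cartan datum with $I$ finite and $a_{ij}=2(i\cdot j)/(i\cdot i)$. We identify $i$ with the simple root $\al_i$. For $\al\in Q_+$ of height $d$, let $I^\al$ be the set of words $\bi=i_1\dots i_d$ with $i_1+\dots+i_d=\al$. The symmetric group $\Si_d$, with simple transpositions $s_r$, acts on sequences of length $d$ by place permutations. We refer to elements of $I$ as \emph{colors}, and write $\qdim$ for graded dimension.

\subsection{Khovanov-Lauda-Rouquier algebras}\label{SSKLR}
\emph{Parameters} are polynomials $Q_{ij}(u,v)=Q_{ji}(v,u)$ over $k$ with $Q_{ii}=0$ and the following properties for $i\neq j$. The coefficient of $u^{-a_{ij}}$ is a unit, and $Q_{ij}$ is homogeneous of degree $-2\,i\cdot j$ when $\deg u=i\cdot i$, $\deg v=j\cdot j$. The algebra $R_\al$ is generated by the commutative algebra
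\[
\Pol_\al:=\bigoplus_{\bi\in I^\al}k[y_1,\dots,y_d]\,e(\bi)
\]
and elements $\psi_1,\dots,\psi_{d-1}$, subject to
\begin{gather*}
\psi_re(\bi)=e(s_r\bi)\psi_r,\qquad \psi_r\psi_s=\psi_s\psi_r\ \ (|r-s|>1),\qquad \psi_r^2e(\bi)=Q_{i_r,i_{r+1}}(y_r,y_{r+1})e(\bi),\\
(y_t\psi_r-\psi_ry_{s_r(t)})e(\bi)=\de_{i_r,i_{r+1}}(\de_{t,r+1}-\de_{t,r})e(\bi),\\
(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)e(\bi)=\de_{i_r,i_{r+2}}\frac{Q_{i_r,i_{r+1}}(y_{r+2},y_{r+1})-Q_{i_r,i_{r+1}}(y_r,y_{r+1})}{y_{r+2}-y_r}e(\bi).
\end{gather*}
Here $\deg y_re(\bi)=i_r\cdot i_r$ and $\deg\psi_re(\bi)=-i_r\cdot i_{r+1}$. Fixing reduced expressions, we get elements $\psi_w$ for $w\in\Si_d$.

We regard elements of $\Pol_\al$ as functions of $\bp=(p_1,\dots,p_d)$, where $p_r=(i_r,y_r)$. Choose polynomials $P_{ij}$ with $P_{ii}=1$ and $Q_{ij}(u,v)=P_{ij}(u,v)P_{ji}(v,u)$ for $i\neq j$. Write $P(p_r,p_s):=P_{i_r,i_s}(y_r,y_s)$.

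\begin{Theorem}[\cite{KL1,KL2,R}]\label{TBasis}
The elements $\psi_w$ form a basis of $R_\al$ as a left $\Pol_\al$-module. The center of $R_\al$ is the polynomial algebra $Z_\al:=\Pol_\al^{\Si_d}$. The action of $\Pol_\al$ on itself extends to a faithful action of $R_\al$ with
\begin{equation}\label{EPolRep}
(\psi_rf)(\bp)=
\begin{cases}
P(p_r,p_{r+1})f(s_r\bp)&\text{if }i_r\neq i_{r+1},\\
(f(s_r\bp)-f(\bp))/(y_r-y_{r+1})&\text{if }i_r=i_{r+1}.
\end{cases}
\end{equation}
\end{Theorem}

Rescaling the generators replaces $Q_{ij}(u,v)$ by $t_{ij}Q_{ij}(\la_iu,\la_jv)$, for any units $\la_i$ and $t_{ij}=t_{ji}$; see \cite[\S3.2.4]{R}. In finite type $\Ga_A$ is a tree, and all parameters can be made standard in this way. Indeed, one chooses the $\la_i$ one at a time, starting from the short end of the multiple bond if there is one. So the finite type case of Main Theorem(i) follows from \cite[Main Theorem]{KlL}.

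\subsection{Representation theory in simply laced types}\label{SSRep}
Let $\Ga$ be a finite graph without loops or multiple edges, viewed as a Cartan datum with $i\cdot i=2$. Write $R^\Ga_\nu$ for its KLR algebra with standard parameters over a field $K$, and $Z^\Ga_\nu$ for the center. Let $\mathcal F$ be the free ring on generators $\theta_i$ for $i\in\Ga$, with its basis of monomials $\theta_\bv$. For a finite dimensional $R^\Ga_\nu$-module $M$, define
\[
\phi_M:\mathcal F_\nu\to\Z,\qquad\theta_\bv\mapsto\dim e(\bv)M.
\]
Let $U^+_\Z$ be the ring generated by the divided powers of the Chevalley generators $e_i$ of the Kac-Moody algebra of $\Ga$. Setting $q=1$ in the categorification theorem of \cite{KL1,KL2}, and using \cite[\S33.1]{Lu}, gives:

\begin{Theorem}\label{TCat}
The $\Z$-span of the $\phi_M$, for $M$ finite dimensional and graded, is the pull-back of $\Hom_\Z((U^+_\Z)_\nu,\Z)$ along $\theta_i\mapsto e_i$.
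\end{Theorem}

The induction product $M\circ N$ is exact and preserves projectives. Its graded character is the quantum shuffle product of the characters of $M$ and $N$ \cite{KL1}. We also need the intertwiners of Kang, Kashiwara and Kim.

\begin{Lemma}[{\cite[\S1.3]{KKK}}]\label{LInter}
Let $j\in\Ga$, let $\nu_j$ be the coefficient of $j$ in $\nu$, and put $N:=R^\Ga_j=K[y]$. There are homomorphisms $N\circ M\to M\circ N$ and $M\circ N\to N\circ M$ of degree $2\nu_j-j\cdot\nu$, which are $K[y]$-linear and natural in the $R^\Ga_\nu$-module $M$. Both composites are given by the action of
\[
\sum_{\bv}\ \prod_{r:\,v_r\neq j}Q_{v_r,j}(y_r,y)\,e(\bv)\in Z_\nu^\Ga[y].
\]
\end{Lemma}

\section{Affine cellular structure in type $A_\ell^{(1)}$}\label{SCell}

In this section $I=\Z/(\ell+1)\Z$ with $\ell\geq1$, we normalize $i\cdot i=2$, and $\tau$ is the anti-involution fixing the generators. After rescaling, the assumptions of Main Theorem(i) allow us to take
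\[
P_{i,i+1}(u,v)=v-\la_iu\quad(\la_i\in k^\times),\qquad P_{ij}=1\quad(j\neq i+1).
\]
Put $\langle i,j\rangle:=\de_{j,i+1}-\de_{i,j}$, so that $\langle i,j\rangle+\langle j,i\rangle=-i\cdot j$. Put $h(\bi):=\sum_{r<s}\langle i_r,i_s\rangle$.

\subsection{Basic notation concerning multisegments}
A \emph{row} of length $c$ consists of boxes in columns $1,\dots,c$, colored $i,i+1,\dots,i+c-1$ for some $i$. A \emph{multisegment} is a finite multiset of rows. Let $\Pi(\al)$ be the set of multisegments whose colors add up to $\al$. Let $\kappa_{j,c}(\pi)$ be the number of boxes of color $j$ in column $c$ of $\pi$. The number of rows ending in such a box is $n_{j,c}=\kappa_{j,c}-\kappa_{j+1,c+1}$.

Attach a variable $z_\rho$ of degree $2$ to each row $\rho$ of $\pi$. Let $\Lambda_\pi$ be the algebra of polynomials over $k$ that are symmetric in the variables of equal rows. It is a polynomial algebra of graded rank
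\[
l_\pi:=\prod_{j,c}\prod_{s=1}^{n_{j,c}(\pi)}(1-q^{2s})^{-1}.
\]
Fix a homogeneous $k$-basis $X_\pi$ of $\Lambda_\pi$.

A \emph{$\pi$-tableau} is an ordering $T=(T_1,\dots,T_d)$ of the boxes in which each row is read from left to right. Its \emph{pattern} is $t=((i_1,c_1),\dots,(i_d,c_d))$, where $T_r$ has color $i_r$ and column $c_r$. Its \emph{word} is $\bi^t:=i_1\dots i_d$. The multisegment $\pi_r$ formed by $T_1,\dots,T_r$ depends only on $t$. Define $n_r(t):=n_{i_r,c_r}(\pi_r)$ and
\[
\deg t:=\sum_{r<s,\ c_r=c_s}\langle i_r,i_s\rangle-\sum_{r<s,\ c_r>c_s}i_r\cdot i_s.
\]
Let $\BB_\pi$ be the set of pairs $b=(t,a)$, where $t$ is the pattern of a $\pi$-tableau and $a\in\Z^d$ satisfies $0\leq a_r<n_r(t)$. Put $\deg b:=\deg t+2\sum_ra_r$. Let $\chi_\pi(\bi)$ be the sum of $q^{\deg b}$ over those $b\in\BB_\pi$ with $\bi^t=\bi$.

\subsection{A dimension formula}
The following is a Hall algebra computation of a standard kind.

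\begin{Proposition}\label{PDim}
If $k$ is a field, then $\qdim e(\bj)R_\al e(\bi)=\sum_{\pi\in\Pi(\al)}\chi_\pi(\bi)\chi_\pi(\bj)\,l_\pi$.
\end{Proposition}

\begin{proof}
Both sides are rational in $q$, so we may assume $q^{-2}=|\FF|$ for a finite field $\FF$. The nilpotent representations $M_\pi$ over $\FF$ of the cyclic quiver with arrows $i\to i+1$ are labeled by multisegments, each row giving a uniserial summand. Put $[\pi,\si]:=\dim\Hom(M_\pi,M_\si)$, so that $|\operatorname{Aut}M_\pi|^{-1}=q^{2[\pi,\pi]}l_\pi$. Let $N_\pi(\bi)$ be the number of composition series of $M_\pi$ with factors $i_1,\dots,i_d$, read from the top.

On a fixed $I$-graded space of dimension $\al$, count the representations together with two composition series of types $\bi$ and $\bj$, and divide by the order of the base change group. The orbits on pairs of flags are labeled by the $w\in\Si_d$ with $w\bi=\bj$. The orbit of $w$ contributes $|\FF|^{h_w}/(|\FF|-1)^d$, where $h_w$ is the sum of $\langle i_r,i_s\rangle$ over $r<s$ with $w(r)<w(s)$. Since $h(\bi)+h(\bj)=2h_w+\deg\psi_we(\bi)$, Theorem~\ref{TBasis} gives
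\[
\sum_\pi N_\pi(\bi)N_\pi(\bj)q^{2[\pi,\pi]}l_\pi=q^{2d-h(\bi)-h(\bj)}\qdim e(\bj)R_\al e(\bi).
\]
It remains to prove, by induction on $d$, that
\begin{equation}\label{EChi}
\chi_\pi(\bi)=q^{h(\bi)-d+[\pi,\pi]}N_\pi(\bi).
\end{equation}

Write $\bi=\bi'j$. Let $\pi'$ be obtained from $\pi$ by removing a box of color $j$ in column $c$ from the end of a row, and let $n:=n_{j,c}(\pi)$. Put
\[
a:=\sum_{c'\geq c}n_{j-1,c'}(\pi'),\quad a':=\sum_{c'<c}n_{j-1,c'}(\pi'),\quad b:=\sum_{c'\geq c}n_{j,c'}(\pi'),\quad s:=\kappa_{j,1}(\pi').
\]
Appending $(j,c)$ to a pattern for $\pi'$ raises its degree by
\[
\sum_{c'\geq c}(\kappa_{j-1,c'}-\kappa_{j,c'})(\pi')+\sum_{c'>c}(\kappa_{j+1,c'}-\kappa_{j,c'})(\pi')=a-b.
\]
Hence $\chi_\pi(\bi)=\sum_cq^{a-b}(1+q^2+\dots+q^{2n-2})\chi_{\pi'}(\bi')$. On the other hand, a line of color $j$ in the socle of $M_\pi$ has quotient $M_{\pi'}$ exactly when the shortest row it involves has length $c$. Hence $N_\pi(\bi)=\sum_cq^{-2b}(1+q^2+\dots+q^{2n-2})N_{\pi'}(\bi')$.

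For two rows, $[\rho,\rho']$ is the number of $m\geq1$ such that the first $m$ colors of $\rho$ are the last $m$ colors of $\rho'$. This gives $[\pi',\pi]-[\pi',\pi']=s-a'$ and $[\pi,\pi]-[\pi',\pi]=b+1$. Also $h(\bi)-h(\bi')=a+a'-s$. So the exponent in (\ref{EChi}) grows by $a+b$ on passing from $(\pi',\bi')$ to $(\pi,\bi)$, and the two recursions agree.
\end{proof}

\subsection{Some special elements}
Let $\pi$ have $d_c(\pi)$ boxes in column $c$. Cut $\{1,\dots,d\}$ into consecutive \emph{blocks} of sizes $d_1(\pi),d_2(\pi),\dots$, and let $\Si_\pi$ be the corresponding parabolic subgroup. Write $r\prec s$ if $r<s$ lie in the same block. Let $1_\pi$ be the sum of the $e(\bi)$ such that, for each $c$, block $c$ of $\bi$ has the same multiset of colors as column $c$. Set
\[
E(\bp):=\prod_{r\prec s}P(p_r,p_s),\qquad D(\bp):=\prod_{r\prec s,\ i_r=i_s}(y_r-y_s),\qquad h_\pi(\bi):=\sum_{r\prec s}\langle i_r,i_s\rangle.
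\]
Define an operator on $\Pol_\al$ by
\begin{equation}\label{EM}
(m_\pi f)(\bp):=1_\pi(\bp)\,E(\bp)\sum_{w\in\Si_\pi}\frac{f(w\bp)}{D(w\bp)}.
\end{equation}
The sum is a polynomial, because antisymmetric polynomials are divisible by the Vandermonde determinant. This operator is modeled on a merge followed by a split in the quiver Schur algebra of \cite{SW}.

\begin{Lemma}\label{LM}
We have $m_\pi\in R_\al$ and $\tau(m_\pi)=m_\pi$. The element $e(\bi)m_\pi e(\bj)$ is homogeneous of degree $h_\pi(\bi)+h_\pi(\bj)$.
\end{Lemma}

\begin{proof}
By triangularity, $m_\pi=\sum_wf_w\psi_w$ for unique rational functions $f_w$. Consider the central elements $\Omega:=\prod_{r\neq s}P(p_r,p_s)$ and $\Omega':=\prod_{r\neq s,\,i_r=i_s}(y_r-y_s)$.

The algebra $R_\al[\Omega^{-1}]$ contains the plain transpositions of adjacent distinct colors and the divided differences for adjacent equal colors. A non-zero $e(\bi)m_\pi e(\bj)$ is $\pm E$ times a product of these: sort each block by color, apply the longest divided difference for each color in each block, and rearrange. So $m_\pi\in R_\al[\Omega^{-1}]$.

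Next, $R_\al$ contains the operators $P(p_r,p_{r+1})s_r$. Their product along a reduced expression in $\Si_\pi$ is a permutation operator multiplied by a divisor of $E$. So $m_\pi\in R_\al[\Omega'^{-1}]$. In each $k[y_1,\dots,y_d]e(\bi)$, the linear factors of $\Omega'$ are prime and do not divide $\Omega$. Hence all $f_w$ are polynomials.

For $p=(i,y)$ and $p'=(i',y')$, put $\omega(p,p'):=P(p,p')$ if $i\neq i'$, and $\omega(p,p'):=(y-y')^{-1}$ if $i=i'$. Put $W(\bp):=\prod_{r<s}\omega(p_r,p_s)$. Write operators as $(xf)(\bp)=\sum_{\bp'\in\Si_d\bp}x(\bp,\bp')f(\bp')$. Then
\[
\tau(x)(\bp,\bp')=W(\bp)\,x(\bp',\bp)/W(\bp'),
\]
since this formula defines an anti-automorphism that fixes the generators. For $\bp'\in\Si_\pi\bp$ we have $W(\bp)/W(\bp')=E(\bp)D(\bp')/(E(\bp')D(\bp))$ and $D(\bp')=\pm D(\bp)$. This gives $\tau(m_\pi)=m_\pi$.

Finally, an element of $e(\bi)R_\al e(\bj)$ of degree $n$ raises the degrees of polynomials by $n+h(\bi)-h(\bj)$, as one checks on generators. A non-zero $e(\bi)m_\pi e(\bj)$ raises them by $2h_\pi(\bi)$, and for it $h(\bi)-h(\bj)=h_\pi(\bi)-h_\pi(\bj)$.
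\end{proof}

Call a tableau \emph{ordered} if $c_1\leq\dots\leq c_d$. The ordered $\pi$-tableaux form one $\Si_\pi$-orbit. For a pattern $t$, let $w_t$ be the shortest permutation such that $w_t^{-1}T$ is ordered for $T$ of pattern $t$. For $b=(t,a)\in\BB_\pi$, put
\[
x_b:=y_1^{a_1}\cdots y_d^{a_d}\,e(\bi^t)\psi_{w_t}.
\]

\subsection{Generic cell modules}
Let $F$ be the fraction field of the polynomial ring over $k$ in the $z_\rho$. If the row $\rho$ starts with color $i$, give its box in column $c$ the \emph{value} $\la_i\la_{i+1}\cdots\la_{i+c-2}\,z_\rho$. Listing colors and values turns a tableau $T$ into a point $\bp_T$, and distinct tableaux give distinct points.

Let $V_\pi$ be the space of $F$-valued functions on $\pi$-tableaux. Evaluation at the $\bp_T$ makes it a quotient of $F\otimes_k\Pol_\al$, and the action (\ref{EPolRep}) descends to it. Indeed, if $T_r,T_{r+1}$ lie in one row, then $P(p_r,p_{r+1})$ vanishes at $\bp_T$. Otherwise $s_rT$ is a tableau and $y_r\neq y_{r+1}$ at $\bp_T$.

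Let $W_T$ be the value at $\bp_T$ of the product of $\omega(p_r,p_s)$ over $r<s$ with $T_r,T_s$ in different rows. The non-degenerate symmetric form $(f,f'):=\sum_Tf(T)f'(T)/W_T$ satisfies $(xf,f')=(f,\tau(x)f')$, as one checks on generators. Define $u_\pi\in V_\pi$ by $u_\pi(T):=E(\bp_T)$ for ordered $T$, and $u_\pi(T):=0$ otherwise. Note that $E(\bp_T)\neq0$ for ordered $T$.

Fix a total order on $\Pi(\al)$ such that $\si>\pi$ whenever the partition $(d_c(\si))_c$ strictly dominates $(d_c(\pi))_c$.

\begin{Lemma}\label{LAct}
Let $\pi,\si\in\Pi(\al)$.
\begin{enumerate}
\item[(i)] If $\si<\pi$ then $m_\pi V_\si=0$.
\item[(ii)] There is $\ga_\pi\in F^\times$ such that $m_\pi v=\ga_\pi(u_\pi,v)u_\pi$ for all $v\in V_\pi$.
\item[(iii)] The vectors $x_bu_\pi$ for $b\in\BB_\pi$ are linearly independent over $F$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $1_\pi E$ does not vanish at $\bp_T$ for a $\si$-tableau $T$. Then each row of $\si$ meets each block at most once, so the boxes in block $c$ lie in columns $\leq c$. Hence $(d_c(\si))_c$ dominates $(d_c(\pi))_c$. If the two are equal, the blocks are the columns, so $T$ is ordered and $\si=\pi$. This proves (i). The sum in (\ref{EM}) is $\Si_\pi$-invariant, so we also get $m_\pi V_\pi=Fu_\pi$. Now (ii) follows because $m_\pi$ is self-adjoint.

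For (iii), note that $(\psi_wf)(T)$ is a linear combination of the $f(v^{-1}T)$ with $v\leq w$ in the Bruhat order. If $T$ has pattern $t'$ and $v^{-1}T$ is ordered, then $w_{t'}\leq v$. So $e(\bi^t)\psi_{w_t}u_\pi$ vanishes on tableaux of pattern $t'\neq t$ unless $w_{t'}<w_t$. On a tableau of pattern $t$, only $v=w_t$ contributes. Its contribution is non-zero, since sorting only interchanges boxes in different rows.

It remains to see that the monomials $y^a$ with $a_r<n_r(t)$ are independent as functions on the tableaux of pattern $t$. Such a tableau is specified by choosing $T_d,T_{d-1},\dots,T_1$ in turn. There are always exactly $n_r(t)$ choices for $T_r$, and they have distinct values. Repeated use of the Vandermonde determinant finishes the proof.
\end{proof}

\subsection{Affine cellularity}
For each $f\in X_\pi$, choose a homogeneous $\Si_\pi$-invariant $\tilde f\in\Pol_\al$ with $\tilde f(\bp_T)=f$ for ordered $T$. To see that this is possible, consider the product of $1+\xi y_r$ over the $r$ in block $c$ with $i_r=j$. After rescaling the variable $\xi$ by a unit, it evaluates to the product $G_{j,c}$ of $1+\xi z_\rho$ over the rows having a box of color $j$ in column $c$. The coefficients of the series $G_{j,c}/G_{j+1,c+1}$ generate $\Lambda_\pi$.

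\begin{Theorem}\label{TCell}
The elements
\[
C^\pi_{b,f,b'}:=x_b\,\tilde f\,m_\pi\,\tau(x_{b'})\qquad(\pi\in\Pi(\al),\ b,b'\in\BB_\pi,\ f\in X_\pi)
\]
form a $k$-basis of $R_\al$. Let $I'_\pi$ be the span of those with a given $\pi$. Then $R_\al$ is graded affine cellular, with cell chain $I_\pi:=\bigoplus_{\si\geq\pi}I_\si'$ and algebras $B=\Lambda_\pi$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{LAct}, the element $C^\pi_{b,f,b'}$ kills $V_\si$ for $\si<\pi$ and acts on $V_\pi$ by
\begin{equation}\label{ERankOne}
v\mapsto\ga_\pi f\,(x_{b'}u_\pi,v)\,x_bu_\pi.
\end{equation}
These operators are linearly independent over $k$. Hence a non-trivial linear combination of our elements acts non-trivially on $V_\pi$, where $\pi$ is the least multisegment involved. So the elements are linearly independent.

By Lemma~\ref{LM}, $C^\pi_{b,f,b'}$ has degree $\deg b+\deg f+\deg b'$. Over a field, the elements therefore form a basis by Proposition~\ref{PDim}. The construction commutes with reduction modulo maximal ideals of $k$, and the graded components of $R_\al$ are finitely generated. So they form a basis in general.

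It now follows that $I_\pi$ is the annihilator of $\bigoplus_{\si<\pi}V_\si$, and hence an ideal. Put $I_{>\pi}:=\bigoplus_{\si>\pi}I'_\si$ and $\De(\pi):=\bigoplus_b\Lambda_\pi x_bu_\pi$. Identify the bimodule $\End_F(V_\pi)$ with $V_\pi\otimes_FV_\pi^\tau$ using the form $\ga_\pi(\cdot,\cdot)$. By (\ref{ERankOne}), the action on $V_\pi$ gives a bijection
\[
I_\pi/I_{>\pi}\to\De(\pi)\otimes_{\Lambda_\pi}\De(\pi)^\tau,\qquad C^\pi_{b,f,b'}\mapsto f\,x_bu_\pi\otimes x_{b'}u_\pi.
\]
Its image is a sub-bimodule. Applying $R_\al$ to $x_bu_\pi\otimes x_{b'}u_\pi$ shows that $\De(\pi)$ is an $R_\al$-submodule of $V_\pi$, graded by $\deg x_bu_\pi=\deg b$. Finally, $\tilde f$ commutes with $m_\pi$, so $\tau(C^\pi_{b,f,b'})=C^\pi_{b',f,b}$. Thus all axioms hold, with the identity as the involution of $\Lambda_\pi$.
\end{proof}

This completes the proof of Main Theorem(i).

\section{An obstruction to affine cellularity}\label{SObs}

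From now on $k$ is a field, and affine cellular structures need not be graded.

\subsection{Cell modules at a point}\label{SSPoint}
Let $H$ be a $k$-algebra which is finite over its center $Z$, and assume that $Z$ is a finitely generated domain. Suppose that $H$ is affine cellular, with anti-involution $\tau$ and non-zero layers $J_l/J_{l-1}\cong\De_l\otimes_{B_l}\De_l^\tau$.

\begin{Lemma}\label{LCenter}
The center acts on $\De_l$ through a finite homomorphism $Z\to B_l$, and $\tau$ fixes $Z$ pointwise.
\end{Lemma}

\begin{proof}
For $z\in Z$ we have $z\otimes1=1\otimes\tau(z)$ on $\De_l\otimes_{B_l}\De_l$. As $\De_l$ is free and non-zero, $z$ and $\tau(z)$ act on it by one and the same element of $B_l$. So $z-\tau(z)$ kills all layers. It is therefore nilpotent, and hence zero. Finiteness holds because $B_l$ is a summand of the finitely generated $Z$-module $J_l/J_{l-1}$.
\end{proof}

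Let $K\supseteq k$ be algebraically closed, and let $\xi:Z\to K$ be a $k$-algebra homomorphism. Let $S$ be the completion of $Z\otimes_kK$ at the corresponding maximal ideal, and put $\hat H:=H\otimes_ZS$. Let $\mathcal C$ be the finite set of pairs $\mu=(l,\eta)$, where $\eta:B_l\to K$ is a homomorphism extending $\xi$. Each $\mu$ gives a finite dimensional $\hat H$-module
\[
M_\mu:=\De_l\otimes_{B_l,\eta}K.
\]
Let $G$ be the group of $k$-automorphisms $g$ of $K$ with $g\xi=\xi$. It acts on finite dimensional $\hat H$-modules by $gM:=M\otimes_{K,g}K$, and on $\mathcal C$ by $g(l,\eta):=(l,g\eta)$. Clearly $gM_\mu\cong M_{g\mu}$.

The next lemma is a form of the classification of simple modules in \cite{GL,KoXi}. We include the proof because we need to keep track of $G$.

\begin{Lemma}\label{LSimple}
There is a $G$-equivariant map $L\mapsto\mu(L)$ from simple $\hat H$-modules to $\mathcal C$ such that the classes $[M_{\mu(L)}]$ form a $\Z$-basis of the Grothendieck group of finite dimensional $\hat H$-modules. Moreover, $\hat He\cong\hat H\tau(e)$ for every idempotent $e\in\hat H$.
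\end{Lemma}

\begin{proof}
Extend scalars from $k$ to $K$. Let $l$ be minimal with $J_lL\neq0$, and put $J:=J_l/J_{l-1}$. The algebra $B_l$ acts on $J$ by bimodule endomorphisms, so $(bx)x'=x(bx')$ for $x,x'\in J$. As $JL=L$, this action preserves the kernel of the surjection $J\to\End_K(L)$. So $B_l$ acts on $\End_K(L)$ by scalars. This defines $\eta$, and we put $\mu(L):=(l,\eta)$. The construction is $G$-equivariant.

Put $M:=M_{\mu(L)}$. Then $\bar J:=J/(\ker\eta)J=M\otimes_KM^\tau$ is an ideal in a quotient algebra which acts on $L$ and $M$. Computing $(u\otimes v)(u'\otimes v')$ from the left and from the right shows that $(u\otimes v)u'=f(v,u')u$ for a bilinear form $f$. So $\bar Ju'$ is either $0$ or $M$, for each $u'\in M$. Since $\bar JL=L$, the module $L$ is a quotient of $M$. It follows that $\{u'\mid\bar Ju'=0\}$ is the unique maximal submodule of $M$. Its composition factors are killed by $J_l$, so they have a larger index than $L$. Thus the classes $[M_{\mu(L)}]$ are unitriangular in the classes $[L]$.

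The surjection $M\otimes M^\tau\to L\otimes L^*$ shows that $L^*$ is a quotient of $M^\tau$. So $L^*\cong L^\tau$, and $\dim eL=\dim\tau(e)L$ for all $L$. The last claim follows since $\hat H$ is semiperfect.
\end{proof}

Let $\fp$ be a prime ideal of $S$ such that $\dim S/\fp$ equals the transcendence degree of $\xi(Z)$ over $k$. Call a bounded complex of finitely generated projective $\hat H$-modules \emph{small} if its cohomology is supported on $V(\fp)$. For small $X,Y$ and a finite dimensional module $M$, define
\begin{align*}
\langle X,M\rangle&:=\sum_m(-1)^m\dim\Hom_{\hat H}(X^m,M),\\
(X,Y)&:=\sum_{m,n}(-1)^{m+n}\operatorname{length}_{S_\fp}\Hom_{\hat H}(X^m,H^n(Y))_\fp.
\end{align*}

\begin{Proposition}\label{PSquares}
There are integers $n_\mu>0$ such that, for all small $X$ and $Y$,
\[
(X,Y)=\sum_{\mu\in\mathcal C}n_\mu\langle X,M_\mu\rangle\langle Y,M_\mu\rangle.
\]
\end{Proposition}

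\begin{proof}
The ring $B_l\otimes_ZS$ is the product, over $\mu=(l,\eta)$, of the completions $B_\mu$ of $B_l\otimes_kK$ at $\eta$. The domain $\eta(B_l)$ is finite over $\xi(Z)$. So $\eta(B_l)\otimes_kK$ is equidimensional of dimension $\dim S/\fp$, and therefore
\begin{equation}\label{EDimB}
\dim B_\mu\geq\dim S/\fp.
\end{equation}

Let $\chi$ denote the alternating sum of the lengths at $\fp$ of the cohomology of a complex. By the last claim of Lemma~\ref{LSimple}, $(X,Y)=\chi(X^\tau\otimes_{\hat H}Y)$. Put $X_\mu:=X^\tau\otimes_{\hat H}(\De_l\otimes_{B_l}B_\mu)$. This is a bounded complex of free $B_\mu$-modules, and by the same claim the alternating sum of its ranks is $\langle X,M_\mu\rangle$. It is exact outside $V(\fp)$, where $X$ is split exact.

Since $S$ is flat over $Z$, the cell chain filters $X^\tau\otimes_{\hat H}Y$ with subquotients $X_\mu\otimes_{B_\mu}Y_\mu$. Hence
\[
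(X,Y)=\sum_\mu\chi(X_\mu\otimes_{B_\mu}Y_\mu)=\sum_\mu\langle X,M_\mu\rangle\,\chi(Y_\mu).
\]
Suppose the support of $B_\mu$ is not contained in $V(\fp)$. Localizing at a prime of the support outside $V(\fp)$ gives $\langle X,M_\mu\rangle=0$, and we take $n_\mu:=1$. Otherwise the support equals $V(\fp)$ by (\ref{EDimB}). Then $n_\mu:=\operatorname{length}_{S_\fp}(B_\mu)_\fp$ is finite and positive, and $\chi(Y_\mu)=n_\mu\langle Y,M_\mu\rangle$.
\end{proof}

\subsection{The unfurled graph}\label{SSUnfurl}
Return to KLR algebras. Assume that $A$ is indecomposable, that all $a_{ij}<0$ are invertible in $k$, and that parallel edges of $\Ga_A$ have distinct scalars $c_\eps$. Let $d_i$ be the coprime positive integers proportional to $i\cdot i$. As $d_im_{ij}=d_jm_{ji}$ and $\Ga_A$ is connected, all $d_i$ are invertible in $k$.

Following Webster \cite{W}, let $\tilde\Ga$ be the graph on $I\times\bar k^\times$ in which $(i,a)$ and $(j,b)$ are joined when $i\neq j$ and $Q_{ij}(a,b)=0$.

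\begin{Hypothesis}\label{HBad}
The graph $\tilde\Ga$ has a finite induced subgraph $\Ga$ of one of the following kinds.
\begin{enumerate}
\item[(a)] $\Ga$ is a simply laced affine Dynkin diagram of type $D$ or $E$.
\item[(b)] For some prime $p$, the graph $\Ga$ consists of $p$ paths of the same length $\geq2$, which join two vertices $0,\infty$ and are otherwise disjoint. Moreover, for some $\zeta\in\bar k^\times$ the map $(i,a)\mapsto(i,\zeta^{d_i}a)$ fixes $0$ and $\infty$ and permutes the paths cyclically.
\end{enumerate}
\end{Hypothesis}

In case (a), let $\ga$ be the minimal positive imaginary root of $\Ga$, and let $0$ be an extending vertex. In case (b), let $\ga$ be the sum of all vertices. In both cases $0$ has coefficient $1$ in $\ga$. Let $\be\in Q_+$ be the image of $\ga$ under $(i,a)\mapsto i$. The rest of this section proves:

\begin{Theorem}\label{TObs}
If Hypothesis~\ref{HBad} holds and $\al\in\be+Q_+$, then $R_\al$ is not affine cellular.
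\end{Theorem}

Write $\al=\be+j_1+\dots+j_n$ with $j_s\in I$, and let $K$ be an algebraic closure of $\bar k(t,t_1,\dots,t_n)$. Let $\Ga^+$ be $\Ga$ together with isolated vertices $o_1,\dots,o_n$, and put $\ga^+:=\ga+o_1+\dots+o_n$. Attach the point $(i,at^{d_i})$ to the vertex $(i,a)\in\Ga$, and the point $(j_s,t_s)$ to $o_s$. Each word $\bv$ of weight $\ga^+$ then gives a point $\bp_\bv\in(I\times K)^d$, and these points form one $\Si_d$-orbit. Let $\xi:Z_\al\to K$ be evaluation at this orbit. Its image has transcendence degree $n+1$. Form $S$ and $\hat R_\al$ as in \S\ref{SSPoint}.

The following is the case of the unfurling construction of \cite{W} that we need.

\begin{Lemma}\label{LUnfurl}
The algebra $\hat R_\al$ is isomorphic to the completion of $R^{\Ga^+}_{\ga^+}$ at the graded maximal ideal of its center. The isomorphism identifies $S$ with the completed center, and $e(\bv)$ with the projection onto the generalized eigenspace of $\Pol_\al$ at $\bp_\bv$.
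\end{Lemma}

\begin{proof}
Take $P_{ij}=Q_{ij}$ for $i<j$, and $P_{ij}=1$ otherwise. By flatness, $\hat R_\al$ acts faithfully on $\hat P:=\Pol_\al\otimes_{Z_\al}S$, which is the product of the completed local rings at the points $\bp_\bv$. If $y_r$ has the value $a_r$ at $\bp_\bv$, define a local coordinate $z_r$ there by $y_r=a_r(1+z_r)^{d_{i_r}}$. This identifies $\hat P$ with $\bigoplus_\bv K[[z_1,\dots,z_d]]e(\bv)$, compatibly with $\Si_d$. Also $S=\hat P^{\Si_d}$.

The algebra $\hat R_\al$ is generated by $\hat P$ and the operators $e(\bv)\psi_r$. By (\ref{EPolRep}), up to multiplying by a unit of $\hat P$ and adding an element of $\hat P$, such an operator equals
\begin{itemize}
\item $e(\bv)(z_r-z_{r+1})^{-1}(s_r-1)$, if $v_r=v_{r+1}$;
\item $e(\bv)(z_r-z_{r+1})s_r$, if $v_r,v_{r+1}$ are joined and $i_r<i_{r+1}$;
\item $e(\bv)s_r$, in all other cases.
\end{itemize}
In the second case we have used that exactly one factor of (\ref{EFactor}) vanishes at the point. That factor is a non-zero multiple of $(1+z_r)^N-(1+z_{r+1})^N$, where $N=d_im_{ij}$ is invertible. Together with $\hat P$, the listed operators also generate the completion of $R^{\Ga^+}_{\ga^+}$ in its polynomial representation.
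\end{proof}

For a word $\bv$ of weight $\ga$, abbreviate $e(\bv o_1\dots o_n)$ to $e(\bv)$. The sum $e$ of these idempotents generates $R^{\Ga^+}_{\ga^+}$ as an ideal, since crossings with the $o_s$ are invertible. Moreover, $eR^{\Ga^+}_{\ga^+}e$ is a polynomial ring in $n$ variables over $R^\Ga_\ga$. Hence $M\mapsto eM$ is a bijection from simple $\hat R_\al$-modules to simple graded $R^\Ga_\ga$-modules with the grading forgotten. We write $\phi_M:=\phi_{eM}$.

\subsection{Commutator complexes}
Consider words $\bv=v_1\dots v_m$ in the vertices of $\Ga$ with $v_1=0$ and all other letters different from $0$. Put
\[
[\bv]:=[\dots[[\theta_0,\theta_{v_2}],\theta_{v_3}],\dots,\theta_{v_m}]\in\mathcal F.
\]
The only monomial in $[\bv]$ that starts with $\theta_0$ is $\theta_\bv$, with coefficient $1$. So the $[\bv]$ of weight $\nu$ form a basis of a subgroup $\LL_\nu\subseteq\mathcal F_\nu$.

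Let $\bv\setminus r$ denote a word with its $r$th letter deleted. For $j\neq0$, define operators on $\mathcal F$ by
\[
\partial_j\theta_\bv:=\sum_{r:\,v_r=j}\theta_{\bv\setminus r},\qquad D_j\theta_\bv:=-\sum_{r:\,v_r=j}j\cdot(v_1+\dots+v_{r-1})\,\theta_{\bv\setminus r}.
\]
The derivation $\partial_j$ kills $\LL_\nu$. For $x\in\mathcal F_\nu$ we have $D_j(xx')=D_j(x)x'+xD_j(x')-(j\cdot\nu)x\,\partial_j(x')$. Hence
\begin{equation}\label{EDj}
D_j[x,\theta_i]=[D_jx,\theta_i]-\de_{i,j}(j\cdot\nu)x\qquad(x\in\LL_\nu).
\end{equation}
In particular, $D_j\LL_\nu\subseteq\LL_{\nu-j}$. Define bilinear forms on the $\LL_\nu$ recursively by
\begin{equation}\label{EForm}
(\theta_0,\theta_0):=1,\qquad(x,[\bv j]):=(D_jx,[\bv]).
\end{equation}

\begin{Proposition}\label{PLattice}
Suppose that $R_\al$ is affine cellular, and put $\phi_\mu:=\phi_{M_\mu}$. Then there are integers $n_\mu>0$ with
\begin{equation}\label{ESquares}
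(x,x')=\sum_{\mu\in\mathcal C}n_\mu\phi_\mu(x)\phi_\mu(x')\qquad(x,x'\in\LL_\ga).
\end{equation}
\end{Proposition}

\begin{proof}
Let $\fq_\nu$ be the kernel of the map $Z^\Ga_\nu\to K[z]$ that sets all $y_r$ equal to $z$. This map is onto when $0$ has coefficient $1$ in $\nu$. For each $[\bv]\in\LL_\nu$ we construct a bounded complex $X_\bv$ of finitely generated graded projective $R^\Ga_\nu$-modules, with cohomology supported on $V(\fq_\nu)$.

Take $X_0:=R^\Ga_0$, the regular module for the one-letter word $0$. Given $X_\bv$, let $X_{\bv j}$ be the cone of the map
\[
q^{2\nu_j-j\cdot\nu}\,N\circ X_\bv\to X_\bv\circ N
\]
of Lemma~\ref{LInter}, where $q$ denotes the grading shift. On cohomology, the kernel and cokernel of this map are killed by a power of $\fq_\nu$ and by the central element of that lemma. Modulo $\fq_\nu$, this element is a power of $z-y$, up to sign. Since $Z^\Ga_{\nu+j}$ acts through its inclusion in $Z^\Ga_\nu[y]$, the support condition holds for $X_{\bv j}$.

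Let $c_\bv(\theta_\bu)$ be the alternating sum of the lengths at $\fq_\nu$ of the cohomology of $e(\bu)X_\bv$. Writing $\chi_q$ for the graded Euler characteristic, we have
\[
c_\bv(\theta_\bu)=\lim_{q\to1}(1-q^2)\chi_q(e(\bu)X_\bv).
\]
Let $\nu'_r$ and $\nu''_r$ be the sums of the letters of $\bu$ before and after position $r$. The shuffle formula gives
\[
\chi_q(e(\bu)X_{\bv j})=\sum_{r:\,u_r=j}\frac{q^{-j\cdot\nu''_r}-q^{2\nu_j-j\cdot\nu-j\cdot\nu'_r}}{1-q^2}\,\chi_q(e(\bu\setminus r)X_\bv).
\]
As $\nu=\nu'_r+\nu''_r$, the fraction tends to $\nu_j-j\cdot\nu_r'$. So $c_{\bv j}=c_\bv\circ(\nu_j\partial_j+D_j)$. By induction, $c_\bv(x)=(x,[\bv])$ for $x\in\LL_\nu$.

Now take $\nu=\ga$, $\fp:=\fq_\ga S$ and $\hat X_\bv:=\hat R_\al e\otimes_{R^\Ga_\ga}X_\bv$. Then $S/\fp$ is a power series ring in $n+1$ variables. By flatness, $\hat X_\bv$ is small, and lengths at $\fq_\ga$ become lengths at $\fp$. By construction, the alternating sum of the terms of $\hat X_\bv$ is obtained from $[\bv]$ on replacing each $\theta_\bu$ by $\hat R_\al e(\bu)$. Therefore
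\[
\langle\hat X_\bv,M\rangle=\phi_M([\bv]),\qquad(\hat X_\bu,\hat X_\bv)=c_\bv([\bu])=([\bu],[\bv]).
\]
Now apply Proposition~\ref{PSquares}.
\end{proof}

\subsection{Proof of Theorem~\ref{TObs}}
Suppose that $R_\al$ is affine cellular.

\begin{Lemma}\label{LNormOne}
Let $w\in\LL_\ga\otimes\Q$ and $\mu\in\mathcal C$ satisfy $\phi_\mu(w)^2\geq(w,w)$. Then equality holds, and $\phi_M(w)\in\phi_\mu(w)\Z$ for every finite dimensional $\hat R_\al$-module $M$.
\end{Lemma}

\begin{proof}
By (\ref{ESquares}), equality holds and $\phi_{\mu'}(w)=0$ for all $\mu'\neq\mu$. By Lemma~\ref{LSimple}, $\phi_M$ is an integral linear combination of the $\phi_{\mu'}$ with $\mu'\in\mathcal C$.
\end{proof}

\subsubsection*{Case (a)}
Let $\mathfrak g$ be the simple Lie algebra with diagram $\Ga\setminus\{0\}$. Fix a Chevalley basis containing the generators $e_j,f_j,h_j$ and a lowest root vector $e_0$. Let $Y:=\bigoplus_j\Z h_j$. It is an even lattice under the form given by the Cartan matrix, and its dual $Y^*$ is the weight lattice.

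The map $\theta_j\mapsto e_j$ sends $\LL_\ga$ into $Y$. It is onto, because each $f_j$ is obtained from $\pm e_0$ by successive brackets with the $e_i$, and $[f_j,e_j]=-h_j$. By (\ref{EDj}), the operator $D_j$ corresponds to $[\,\cdot\,,f_j]$. So (\ref{EForm}) is the pull-back of the contravariant form on $\mathfrak g$ with $(e_0,e_0)=1$. On $Y$, this is the form just mentioned.

By (\ref{ESquares}), each $\phi_\mu$ vanishes on the kernel of $\LL_\ga\to Y$, and so defines a weight. At least one of these weights is non-zero. Call it $\la$, and lift it to $w\in\LL_\ga\otimes\Q$. Then $\phi_\mu(w)=(w,w)=(\la,\la)$. The minimal norms of non-zero weights in types $D_\ell,E_6,E_7,E_8$ are $1,\frac43,\frac32,2$. So Lemma~\ref{LNormOne} applies. It gives $(\la,\la)=1$, and $\phi_M(w)\in\Z$ for all $M$.

Let $\varpi$ be a fundamental weight of $\mathfrak g$. The $e_j$ for $j\in\Ga$ satisfy the Serre relations of $\Ga$. So $U^+_\Z$ acts on the Weyl module over $\Z$ of highest weight $\varpi$. The diagonal matrix coefficient of the highest weight vector is an integer valued functional on $(U_\Z^+)_\ga$, and it restricts to $\varpi$ on $\LL_\ga$. By Theorem~\ref{TCat}, $(\varpi,\la)\in\Z$. As this holds for all $\varpi$, we get $\la\in Y$. But $Y$ is even and $(\la,\la)=1$, a contradiction.

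\subsubsection*{Case (b)}
Extend $t\mapsto\zeta t$ to an automorphism $g$ of $K$ that fixes $\bar k(t_1,\dots,t_n)$. It permutes the points attached to the vertices of $\Ga$. So $g\in G$, and $\dim e(g\bv)gM=\dim e(\bv)M$ by Lemma~\ref{LUnfurl}.

Let $a_s$ for $s\in\Z/p\Z$ be the neighbors of $\infty$, with $ga_s=a_{s+1}$. Let $\bu$ be a word that lists $\Ga\setminus\{\infty\}$ in order of increasing distance from $0$, and let $\bu_s$ be $\bu$ with $a_s$ deleted. Put
\[
x:=[\bu\infty],\qquad x_s:=[\bu_s\infty a_s],\qquad w:=\sum_sx_s-px.
\]
Interchanging two consecutive letters of $\bv$ which are not joined, and differ from $0$, does not change $\phi_M([\bv])$. Hence
\begin{equation}\label{EEquiv}
\phi_{gM}(x)=\phi_M(x),\qquad\phi_{gM}(x_{s+1})=\phi_M(x_s).
\end{equation}
All letters in our words are distinct. So by (\ref{EDj}) and (\ref{EForm}),
\[
([\bv],[\bv'])=\prod_{j\neq0}\#\{\text{neighbors of $j$ that precede $j$ in both $\bv$ and $\bv'$}\}.
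\]
Thus $(x,x)=p$, $(x,x_s)=p-1$, $(x_s,x_s)=2p-2$, and $(x_s,x_{s'})=p-2$ for $s\neq s'$. It follows that
\[
(w,w)=p^2,\qquad(w,x)=-p.
\]

We need two of the homogeneous simple modules of \cite{KR}. Given a word of weight $\ga$, such a module has a basis labeled by the words obtained from it by interchanging consecutive letters that are not joined. Each $\psi_r$ performs such an interchange or acts as zero, and each $y_r$ acts as zero. Let $L$ and $L'$ come from the words $\bu\infty$ and $\bu_0\infty a_0$. All their words start with $0$, since every other letter has an earlier neighbor. So for these two modules $\phi_M([\bv])=\dim e(\bv)M$, and
\[
\phi_L(x)=1,\qquad\phi_{L'}(w)=1.
\]
The set of words of $L$ is $g$-stable. Each $e(\bv)\hat R_\al e(\bv)$ is a power series ring, so a simple module is determined by any one of its words. Hence $gL\cong L$.

Call $\mu\in\mathcal C$ \emph{symmetric} if $\phi_\mu(x_s)$ does not depend on $s$. By (\ref{EEquiv}), this property is $g$-invariant. As $p$ is prime, the $g$-orbit of a non-symmetric $\mu$ has size divisible by $p$.

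If $\mu$ is symmetric, then $\phi_\mu(w)\in p\Z$. Were this non-zero, Lemma~\ref{LNormOne} would give $\phi_{L'}(w)\in p\Z$. So $\phi_\mu(w)=0$ for all symmetric $\mu$. Since $(w,x)\neq0$, some non-symmetric $\mu$ has $\phi_\mu(x)\neq0$. Its orbit contributes at least $p$ to $(x,x)=p$ in (\ref{ESquares}). Therefore $\phi_\mu(x)=0$ for all symmetric $\mu$.

We conclude that the sum of $\phi_\mu(x)$ over any $g$-orbit is divisible by $p$. By Lemma~\ref{LSimple}, the $g$-invariant class $[L]$ is an integral linear combination of orbit sums of the classes $[M_\mu]$. So $p$ divides $\phi_L(x)=1$. This contradiction completes the proof of Theorem~\ref{TObs}.\qed

\begin{Example}\label{ExC2}
Take type $C_2^{(1)}$ with standard parameters, and $\al=\de=\al_0+2\al_1+\al_2$. The graph $\Ga$ is the square with vertices $(0,1),(1,1),(2,1),(1,-1)$. At the point $\xi$, the dots of colors $0$ and $2$ equal $t^2$, and the two dots of color $1$ equal $\pm t$. So $\xi(Z_\al)=k[t^2]$, and $g:t\mapsto-t$ reflects the square. The Gram matrix of $x_0,-x,x_1$ is the Cartan matrix of type $A_3$. The module $L$ is two dimensional, with word $0112$. The argument shows that $[L]$ cannot be an integral combination of Galois orbit sums of cell modules.
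\end{Example}

\section{Verification of the Hypothesis}\label{SVerif}

We work under the assumptions of Main Theorem(ii), which imply the standing assumptions of \S\ref{SSUnfurl}. By (\ref{EFactor}), a vertex of $\tilde\Ga$ of color $j$ has exactly $-a_{ij}$ neighbors of color $i\neq j$.

\subsection{Trees}\label{SSTrees}
Let $\Ga_A$ be a tree. After rescaling the second coordinate for each color, we may assume that all $c_\eps=1$. So for $a_{ij}<0$, the vertices $(i,a)$ and $(j,b)$ are joined if and only if $a^{m_{ij}}=b^{m_{ji}}$. Write $\omega_m$ for a primitive $m$th root of unity.

If some $m_{ij}\geq4$, then $(j,1)$ and four of its neighbors of color $i$ form $D_4^{(1)}$. If $m_{ij}=2$ and $m_{ji}=3$, then $d_i=3c$ and $d_j=2c$ for an integer $c$. The vertices $0:=(j,1)$, $\infty:=(j,\omega_3)$ and $(i,\pm1)$ then satisfy (b), with $p=2$ and $\zeta^c=-1$.

So we may assume that every edge is either \emph{simple}, meaning $m_{ij}=m_{ji}=1$, or \emph{multiple}, meaning $m_{ij}=m\in\{2,3\}$ and $m_{ji}=1$. In the second case we call $i$ the short end and $j$ the long end. Then $d_j=md_i$, and $(i,a)$ is joined to $(j,a^m)$.

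\subsubsection*{At least two multiple edges}
Choose a path $j_0,\dots,j_l$ with $l\geq2$ whose first and last edges have multiplicities $m,m'>1$ and whose other edges are simple. Let $\mathcal P(a)$ be the path $(j_1,a),\dots,(j_{l-1},a)$ in $\tilde\Ga$. Up to reversing the path, there are four cases.
\begin{enumerate}
\item Both $j_0$ and $j_l$ are short ends. Take $\mathcal P(1)$, two neighbors of color $j_0$ of its first vertex, and two neighbors of color $j_l$ of its last vertex. This is of affine type $D$.
\item $j_0$ is a long end and $j_l$ is a short end. Take $(j_0,1)$, $\mathcal P(1)$, $\mathcal P(\omega_m)$, and two neighbors of color $j_l$ of the last vertex of each path. This is of affine type $D$.
\item Both are long ends and $m=m'$. Take $(j_0,1)$, $(j_l,1)$ and all $\mathcal P(\omega_m^s)$. Then (b) holds, with $p=m$ and $\zeta^{d_{j_1}}=\omega_m$.
\item Both are long ends, $m=3$ and $m'=2$. Take $(j_0,1)$, the three vertices $(j_1,\omega_3^s)$, and the unique neighbor of color $j_2$ of each. These three neighbors are distinct, so we get $E_6^{(1)}$.
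\end{enumerate}

\subsubsection*{At most one multiple edge}
Now $\tilde\Ga$ has a connected component $\mathcal T$ which is a finite tree. If all edges are simple, it is a copy of $\Ga_A$. Otherwise it consists of one copy of the long side of the multiple edge and $m$ copies of the short side. If (a) fails, then $\mathcal T$ is a Dynkin diagram of type $ADE$. So there is a vector $\tilde u>0$ with $A_{\mathcal T}\tilde u>0$, where $A_{\mathcal T}$ is its Cartan matrix. Let $u_i$ be the sum of the entries of $\tilde u$ of color $i$. Summing the entries of $A_{\mathcal T}\tilde u$ of color $i$ gives $\sum_ja_{ij}u_j>0$. By \cite[Theorem 4.3]{Kac}, $A$ is of finite type, contrary to our assumption.

\subsection{Graphs with cycles}
Let $\Ga_A$ contain a cycle, possibly of length two. For an edge $\eps$ joining $i<j$, choose $s_\eps\in\bar k$ with $s_\eps^{d_im_{ij}}=c_\eps$. By genericity, the $s_\eps$ freely generate a free abelian group $\mathcal H$. For $\la,\la'\in\mathcal H$, the vertices $(i,\la^{d_i})$ and $(j,\la'^{\,d_j})$ are joined exactly when $\la=s_\eps\la'$ for some $\eps$ joining $i$ and $j$. So these vertices span an induced subgraph $\hat\Ga\subseteq\tilde\Ga$ which covers $\Ga_A$. A closed walk in $\Ga_A$ lifts to a closed walk if and only if its homology class is zero.

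\subsubsection*{First Betti number at least two}
The graph $\hat\Ga$ has no cycle of length $\leq5$. Indeed, the image of such a cycle would be a null-homologous closed walk without backtracking. It would traverse each of its edges at least twice, and so involve at most two edges. It would then wind around a pair of parallel edges in a fixed direction, and so not be null-homologous.

Deleting leaves of $\Ga_A$ repeatedly, we reach a graph with all degrees $\geq2$ and some degree $\geq3$. So $\hat\Ga$ contains three paths of length two that leave one vertex along different edges. As there are no short cycles, they form an induced $E_6^{(1)}$.

\subsubsection*{First Betti number one}
Each component of $\hat\Ga$ is a tree containing an infinite line $(v_r)_{r\in\Z}$ over the cycle. If $\Ga_A$ is not itself a cycle, some vertex off the line is joined to it, and we get an induced $E_7^{(1)}$.

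Let $\Ga_A$ be a cycle, and let $i_r$ be the color of $v_r$. Since $d_im_{ij}=d_jm_{ji}$, the product of the $m_{i_r,i_{r+1}}$ around the cycle equals the product of the $m_{i_{r+1},i_r}$. Both exceed $1$, since $A$ is not of type $A^{(1)}_\ell$. So there are $r<s$ with $m_{i_r,i_{r+1}}>1$ and $m_{i_{s+1},i_s}>1$. Multiplying the second coordinates of $v_r$ and $v_{s+1}$ by suitable roots of unity gives a new neighbor $v_r'$ of $v_{r+1}$ and a new neighbor $v'_{s+1}$ of $v_s$. As $\mathcal H$ is torsion-free, such multiplications cannot make two non-adjacent vertices of the line adjacent. So $v_r',v_r,v_{r+1},\dots,v_s,v_{s+1},v'_{s+1}$ form an induced subgraph of affine type $D$.

\subsection{Affine types}
Hypothesis~\ref{HBad} has now been verified in all cases. For affine $A$, the constructions of \S\ref{SSTrees} give the following subgraphs and weights, in the notation of \cite{Kac}.
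\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c||c|c|c|c|c|}
\hline
A&D_\ell^{(1)},\ E_\ell^{(1)}&B_\ell^{(1)}&C_\ell^{(1)}&F_4^{(1)}&G_2^{(1)}\\
\Ga&D_\ell^{(1)},\ E_\ell^{(1)}&D_{\ell+1}^{(1)}&\text{(b), }p=2&E_6^{(1)}&D_4^{(1)}\\
\be&\de&\de&\de&\de&\de\\
\hline
A&A_{2\ell}^{(2)}&A_{2\ell-1}^{(2)}&D_{\ell+1}^{(2)}&E_6^{(2)}&D_4^{(3)}\\
\Ga&D_{2\ell+2}^{(1)}&D_{2\ell}^{(1)}&D_{\ell+2}^{(1)}&E_7^{(1)}&E_6^{(1)}\\
\be&2\de&2\de&2\de&2\de&3\de\\
\hline
\end{array}
\]
Together with Theorem~\ref{TObs}, this proves Main Theorem(ii).

\end{document}
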